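\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\Qb}{\overline{\mathbb Q}_2}
\newcommand{\Zb}{\overline{\mathbb Z}_2}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fo}{\mathfrak o}
\DeclareMathOperator{\Hom}{Hom}
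\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{c\text{-}Ind}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}

\title[Twisted duality and distinction modulo $2$]{Twisted Duality and Distinction Modulo $2$\\ for $p$-adic Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group over a $p$-adic field with $p$ odd, let $\theta$ be an involution of $G$, and let $X$ be the space of elements inverted by $\theta$. The Lapid--Prasad conjecture predicts that distinction on $X$ forces invariance, up to $L$-packets, under $\pi\mapsto\pi^\vee\circ\theta$. We prove that modulo $2$ the implication also runs in the opposite direction. If $\theta$ inverts a Whittaker character, then a generic irreducible $\overline{\bF}_2$-representation is a subquotient of $C_c^\infty(X)$ if and only if it is isomorphic to its twisted dual. In characteristic zero, every integral distinguished representation is congruent modulo $2$ to its twisted dual, and every integral generic twisted self-dual representation is congruent to a distinguished one. In a supercuspidal congruence class, the distinguished generic representations, counted with multiplicity, are exactly as numerous as the twisted self-dual ones. We also construct a distinguished supercuspidal representation of $F_4$ that is not isomorphic to its twisted dual.

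No tameness hypothesis is needed. The proofs rest on an identification of $C_c^\infty(X,\overline{\bF}_2)$ with the Tate cohomology of the Hecke algebra of $G$. Under it, the character of a twisted self-dual representation becomes an eigendistribution on $X$.
\end{abstract}
\maketitle

\section{Introduction}
\setcounter{tocdepth}{2}
\tableofcontents

\subsection{Statement of main results}
Let $F$ be a finite extension of $\bQ_p$ with $p$ odd. Let $G$ be the group of $F$-points of a connected reductive $F$-group, and let $\theta$ be an $F$-rational automorphism with $\theta^2=1$. Set
\[
X\coloneqq\{x\in G\mid\theta(x)=x^{-1}\},\qquad g\cdot x\coloneqq gx\theta(g)^{-1}.
\]
The space $X$ is a finite union of symmetric spaces $G/H_x$. For an irreducible smooth representation $\pi$ of $G$, put
\[
\pi^\sigma\coloneqq\pi^\vee\circ\theta,\qquad
m(\pi)\coloneqq\sum_{x\in G\backslash X}\dim\Hom_{H_x}(\pi,1).
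\]
We call $\pi$ \emph{distinguished} if $m(\pi)\neq0$. A Whittaker datum $(N,\psi)$ of a quasi-split group $G$ is \emph{adapted} if $\theta(N)=N$ and $\psi\circ\theta=\psi^{-1}$.

The first theorem determines the generic spectrum of $X$ in characteristic $2$.

\begin{introtheorem}[see \S\ref{subsec:proofA}]\label{thm:A}
Let $(N,\psi)$ be an adapted Whittaker datum, and let $V$ be a $\psi$-generic irreducible $\overline{\bF}_2$-representation of $G$. Then $V$ is a subquotient of $C_c^\infty(X,\overline{\bF}_2)$ if and only if $V\cong V^\sigma$.
\end{introtheorem}

The other results concern representations over $\Qb\cong\mathbb C$. An irreducible representation is \emph{integral} if the Bernstein center of $G$ over $\bZ_2$ acts on it by integral scalars. Two integral representations are \emph{congruent} if these scalars have the same reductions.

\begin{introtheorem}[see \S\ref{subsec:proofB}]\label{thm:B}
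Let $\pi$ be an integral irreducible representation of $G$.
\begin{enumerate}
\item If $\pi$ is distinguished, then $\pi$ is congruent to $\pi^\sigma$.
\item Conversely, $\pi$ is congruent to a distinguished representation in each of the following cases.
\begin{enumerate}
\item The representation $\pi$ is generic for an adapted Whittaker datum, and $\pi$ and $\pi^\sigma$ have the same cuspidal support.
\item One has $\pi\cong\pi^\sigma$, and some maximal nilpotent orbit in the character expansion of $\pi$ has odd coefficient and contains an element $Y$ with $\theta Y=-Y$.
\end{enumerate}
\end{enumerate}
\end{introtheorem}

Parts (1) and (2b) do not require $G$ to be quasi-split. For supercuspidal representations we obtain an exact count. Let $\varepsilon(\pi)\in\{0,\pm1\}$ be the $\theta$-twisted Frobenius--Schur indicator, which is nonzero exactly when $\pi\cong\pi^\sigma$.

\begin{introtheorem}[see \S\ref{subsec:proofC}]\label{thm:C}
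Suppose that $G$ has compact center, and let $\cB$ be a congruence class consisting of supercuspidal representations. Then $\cB$ is finite, and for every open pro-$p$ subgroup $K$,
\[
\sum_{\pi\in\cB}m(\pi)\,\pi|_K=\sum_{\pi\in\cB}\varepsilon(\pi)\,\pi|_K .
\]
If $(N,\psi)$ is adapted and $\cB_\psi\subseteq\cB$ is the set of $\psi$-generic members, then
\[
\sum_{\pi\in\cB_\psi}m(\pi)=\#\{\pi\in\cB_\psi\mid\pi\cong\pi^\sigma\}.
\]
\end{introtheorem}

Neither congruence in Theorem~\ref{thm:B} can be replaced by an isomorphism. For (2), take $G=F^\times$ and $\theta=1$. Only the trivial character is distinguished, whereas every quadratic character is twisted self-dual. This example also shows that no odd prime can play the role of $2$. For (1), isomorphism fails even when the center is trivial.

\begin{introtheorem}[see \S\ref{sec:F4}]\label{thm:D}
Suppose that the residue field of $F$ has order $q\equiv2\pmod3$, and let $G$ be split of type $F_4$. There are an inner involution $\theta$ and an irreducible supercuspidal representation $\pi$ of $G$ such that $\Hom_{G^\theta}(\pi,1)\neq0$ and $\pi\not\cong\pi^\vee\circ\theta$.
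\end{introtheorem}

\subsection{Background and motivation}
According to the Lapid--Prasad conjecture \cite[Conjecture~1.2]{Gla}, twisted duality preserves the $L$-packet of a distinguished representation. Zhang \cite{Zha} proves this for regular depth-zero and epipelagic supercuspidal representations when $p$ is large, using the work of Hakim--Murnaghan \cite{HM}. Dagan \cite{Dag} proves a finite-field analogue for all reductive groups, with Lusztig families in place of $L$-packets. For classical groups with connected center he obtains the equality $\chi=\chi^\vee\circ\theta$, and he proposes lifting such relations to $p$-adic groups. That proposal was our starting point. Theorem~\ref{thm:B}(1) is a $p$-adic statement valid for all groups. Theorem~\ref{thm:D} and Remark~\ref{rem:classical} show that a connected center does not ensure equality over a $p$-adic field.

The opposite implication asks whether a symmetry of a representation produces a period. It belongs to the existence half of the conjectures of Prasad \cite{Pra15} and Sakellaridis--Venkatesh \cite{SV}. Positive answers have relied on integral representations or trace formulas specific to the pair, as in \cite{Kab,FLO}, or on explicit constructions of representations, as in \cite{HM}. For the Galois involution of $\GL_n$, S\'echerre \cite{Sec} found that a supercuspidal $\overline{\bF}_2$-representation is distinguished exactly when it is twisted self-dual. Kurinczuk--Matringe--S\'echerre \cite[Theorem~7.1]{KMS} extend this to cuspidal representations. Theorem~\ref{thm:A} is a counterpart for all quasi-split groups and all generic representations, with subquotients in place of quotients.

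The closest earlier work concerns a finite group with $\theta=1$. There $X$ is the set of elements of square one, and $\overline{\bF}_2[X]$ is called the involution module. Robinson \cite{Rob} and Murray \cite{Mur2} relate its projective summands to real $2$-blocks of defect zero. Murray \cite{Mur1} detects the blocks meeting it by Frobenius--Schur indicators, and Gow--Willems \cite{GW} relate involutions to forms on projective modules. The idea of studying $X$ as the fixed locus of inversion on the group algebra comes from these papers, and the first identity of Theorem~\ref{thm:C} is a $p$-adic version of Robinson's indicator formula. Tate cohomology for \emph{automorphisms} of $p$-adic groups was introduced by Treumann--Venkatesh \cite{TV}. Here it is applied to an anti-automorphism.

\subsection{Further research}
\subsubsection{The Lapid--Prasad conjecture}
We do not prove the conjecture in characteristic zero. The excursion operators of Fargues--Scholze are integral \cite[Chapter~IX]{FS}, so congruent representations have the same semisimple parameter modulo $2$. Theorem~\ref{thm:B} thus gives the conjecture, and a converse, only for these reduced parameters. It would be interesting to refine Theorem~\ref{thm:C} so as to locate the distinguished members of a congruence class.

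\subsubsection{A single criterion in characteristic zero}
For generic $\pi$, the sufficient condition in Theorem~\ref{thm:B}(2a) is stronger than the necessary condition in Theorem~\ref{thm:B}(1). The gap would close if generic irreducible $\overline{\bF}_2$-representations were known to be separated by the Bernstein center.

\subsection{Overview of the method}
The map $\sigma(g)\coloneqq\theta(g)^{-1}$ is an anti-involution of $G$ with fixed locus $X$. In characteristic $2$, we restrict a $\sigma$-invariant function $f$ on $G$ to $X$ and take its square root. The resulting function $Rf$ satisfies
\[
R(a*f*\sigma a)=a\cdot Rf
\]
for every $a$ in the Hecke algebra (Theorem~\ref{thm:tate}). If $a$, $\sigma a$ and $f$ commute, the left side does not change when $a$ is replaced by $\sigma a$. This gives the necessary conditions.

For the converse, let $\pi$ be twisted self-dual. Then $Rf\mapsto(\tr\pi(f))^{1/2}$ is a well-defined distribution on $X$ modulo $2$ (Proposition~\ref{prop:trace}). It is nonzero if $\pi$ has odd trace on some $\sigma$-invariant function. In \S\ref{sec:idempotents} we obtain such functions by making the compact approximations of Whittaker models, due to Rodier \cite{Rod2} and M\oe glin--Waldspurger \cite{MW}, compatible with $\theta$. Prasad \cite{Pra99} used these approximations in a similar way to compute signs of self-dual representations.

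Proposition~\ref{prop:reduction} passes between eigendistributions modulo $2$ and distinguished representations in characteristic zero. It combines the polar decomposition of $X$ with the finiteness theorem of Dat--Helm--Kurinczuk--Moss \cite{DHKM}. Theorem~\ref{thm:D} is proved independently, by placing a cuspidal character of $\SU_3(\bF_q)$ in a datum for Yu's construction.

\section{Preliminaries}
\subsection{Conventions and distinction}\label{subsec:conventions}
Put $k\coloneqq\overline{\bF}_2$, the residue field of $\Zb$. We transport results on complex representations along a fixed isomorphism $\Qb\cong\mathbb C$. Representations are smooth, and have coefficients in $\Qb$ unless stated otherwise. Irreducible representations over $k$ are admissible \cite[II.2.8]{Vig}.

The stabilizer $H_x$ of $x\in X$ is the fixed group of the involution $\Int_x\circ\theta$. The $G$-orbits in $X$ are open, and they are finite in number by the finiteness of Galois cohomology. For a ring $\Lambda$, put $\cS_\Lambda\coloneqq C_c^\infty(X,\Lambda)$. Each $H_x$ is unimodular, so $X$ has an invariant measure. Moreover $\theta(g\cdot x)=\theta(g)\cdot\theta(x)$, so $\cS_\Lambda\circ\theta\cong\cS_\Lambda$. Frobenius reciprocity gives
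\begin{equation}\label{eq:m}
m(\pi)=\dim\Hom_G(\pi,C^\infty(X))=\dim\Hom_G(\cS_{\Qb},\pi^\sigma).
\end{equation}

If $\pi$ is irreducible and $\pi\cong\pi^\sigma$, there is a nondegenerate bilinear form $b$ on $\pi$, unique up to a scalar, with $b(gv,v')=b(v,\sigma(g)v')$. Define $\varepsilon(\pi)$ by $b(v',v)=\varepsilon(\pi)b(v,v')$. If $\pi\not\cong\pi^\sigma$, put $\varepsilon(\pi)\coloneqq0$.

\subsection{Hecke algebras and congruences}
Normalize the Haar measure of $G$ so that some open pro-$p$ subgroup has volume $1$. The volume of any open pro-$p$ subgroup is then a power of $p$. Hence it is a unit in $\bZ_2$ and equals $1$ in $k$. For a $\bZ_2$-algebra $\Lambda$, let $\cH_\Lambda$ be the convolution algebra $C_c^\infty(G,\Lambda)$. For an open pro-$p$ subgroup $K$, let $e_K$ be its idempotent and put $\cH_\Lambda(K)\coloneqq e_K\cH_\Lambda e_K$.

The map $\sigma$ preserves the Haar measure, so $\sigma f\coloneqq f\circ\sigma$ is an anti-involution of $\cH_\Lambda$. We call $f$ \emph{symmetric} if $\sigma f=f$. For an admissible representation $\pi$, the operator $\pi^\sigma(f)$ is the transpose of $\pi(\sigma f)$. In particular,
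\begin{equation}\label{eq:trace-sigma}
\tr\pi^\sigma(f)=\tr\pi(\sigma f).
\end{equation}

Let $\fZ$ be the center of the category of smooth $\bZ_2[G]$-modules. It is the ring of bimodule endomorphisms of $\cH_{\bZ_2}$, and so it carries an involution $\sigma$ with $\sigma(zf)=\sigma(z)\sigma(f)$. If $\fZ$ acts on $\pi$ by a character, we denote this character by $\omega_\pi$. Then $\omega_{\pi^\sigma}=\omega_\pi\circ\sigma$.

\begin{definition}
An irreducible representation $\pi$ is \emph{integral} if $\omega_\pi(\fZ)\subseteq\Zb$. In this case let $\overline\omega_\pi:\fZ\to k$ be the reduction of $\omega_\pi$. Integral representations $\pi,\pi'$ are \emph{congruent} if $\overline\omega_\pi=\overline\omega_{\pi'}$.
\end{definition}

An irreducible representation with an invariant admissible lattice is integral. This includes supercuspidal representations whose central character has finite order. We use the following three results.

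\begin{enumerate}
\item[(Z1)] If $W$ is a finitely generated smooth $\bZ_2[G]$-module, the image of $\fZ$ in $\End(W)$ is a finitely generated $\bZ_2$-algebra, and $W^K$ is a finite module over it for every compact open $K$ \cite[Theorem~1.2]{DHKM}. In particular, $\fZ_K\coloneqq\fZ e_K$ is finitely generated, and $\cH_{\bZ_2}(K)$ is finite over $\fZ_K$.
\item[(Z2)] There are arbitrarily small open pro-$p$ subgroups $K$ such that the representations generated by their $K$-fixed vectors form a direct factor of the category of smooth representations, equivalent by $\pi\mapsto\pi^K$ to the category of $\cH_{\Qb}(K)$-modules \cite[Corollaire~3.9]{Ber}.
\item[(Z3)] The category of smooth $\bZ_2[G]$-modules is a product of subcategories indexed by depth, each with a finitely generated projective generator \cite[Appendice~A]{Dat}.
\end{enumerate}

By (Z3), every irreducible representation over $k$ or $\Qb$ is fixed by an idempotent $\delta\in\fZ$ with the following property: there is a single $K$ such that all irreducible representations fixed by $\delta$ have nonzero $K$-fixed vectors. Call such an idempotent \emph{bounded}. Only finitely many Bernstein components are fixed by a bounded idempotent. If $\delta$ is bounded, so is the $\sigma$-invariant idempotent $\delta+\sigma\delta-\delta\cdot\sigma\delta$.

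\subsection{Character expansions and Whittaker models}\label{subsec:expansions}
Let $\fg$ be the Lie algebra of $G$, and fix a nontrivial character $\psi_F$ of $F$. For a representation $\Pi$ of finite length, Harish-Chandra's expansion \cite{HC} states that
\begin{equation}\label{eq:expansion}
\tr\Pi(f)=\sum_{\cO}c_\cO(\Pi)\,\mu_\cO(\widehat f),\qquad
\widehat f(Y)\coloneqq\int_G f(g)\,\psi_F(Y(\log g))\,dg,
\end{equation}
for $f$ supported near $1$. The sum is over the nilpotent $G$-orbits in $\fg^*$. As in \cite{MW}, the invariant measure $\mu_\cO$ is normalized to be self-dual on the tangent space $\fg/\fg_Y$ at $Y\in\cO$, for the pairing $(Z,Z')\mapsto\psi_F(Y([Z,Z']))$. An orbit $\cO$ is \emph{maximal} for $\Pi$ if $c_{\cO'}(\Pi)=0$ for every other orbit $\cO'$ whose closure contains $\cO$. For irreducible $\Pi$ and maximal $\cO$, the coefficient $c_\cO(\Pi)$ is the dimension of a space of degenerate Whittaker functionals \cite{MW}.

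Let $(N,\psi)$ be an adapted Whittaker datum. The Borel subgroup containing $N$ is $\theta$-stable, so it contains a $\theta$-stable maximal $F$-torus \cite[Lemma~2.4]{HW}. The sum $\gamma$ of the positive coroots is a $\theta$-fixed $F$-rational cocharacter of this torus. It defines a grading $\fg=\bigoplus_i\fg_i$. There is a unique $Y_\psi\in\fg^*$ vanishing on $\fg_i$ for $i\neq2$ and satisfying
\[
\psi(\exp Z)=\psi_F(Y_\psi(Z)),\qquad Z\in\operatorname{Lie}N.
\]
It is regular nilpotent, and $\theta Y_\psi=-Y_\psi$ by uniqueness. Its orbit $\cO_\psi$ is maximal for every $\Pi$. We use two further results.

\begin{enumerate}
\item[(W1)] One has $c_{\cO_\psi}(\Pi)=\dim\Hom_N(\Pi,\psi)$ for $\Pi$ of finite length \cite{Rod2,MW}.
\item[(W2)] If $\Pi$ is parabolically induced from an irreducible supercuspidal representation, then $\dim\Hom_N(\Pi,\psi)\le1$ \cite{Rod1,Sha}.
\end{enumerate}

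The values of $\psi$ are $p$-power roots of unity, so $\psi$ also defines a character with values in $k^\times$. This is the character used in Theorem~\ref{thm:A}.

\section{Reduction to characteristic two}
\subsection{Finite generation}
The next lemma is an integral form of the wavefront argument in \cite[\S5.1]{SV}.

\begin{lemma}\label{lem:finite}
Let $K$ be an open pro-$p$ subgroup, and let $A_K$ be the image of $\fZ$ in $\End(\cS_{\bZ_2}^K)$. Then $A_K$ is a finitely generated torsion-free $\bZ_2$-algebra, and $\cS_{\bZ_2}^K$ is a finite $A_K$-module.
\end{lemma}
\begin{proof}
The algebra is torsion-free because $\cS_{\bZ_2}$ is. By (Z1), it suffices to find a finitely generated $\bZ_2[G]$-submodule of $\cS_{\bZ_2}$ containing the characteristic function of every $K$-orbit. We may treat one $G$-orbit $G\cdot x$ at a time. Put $\theta_x\coloneqq\Int_x\circ\theta$.

By the polar decomposition \cite[Theorem~1.1]{BO}, also proved in \cite{DS}, we have $G=\bigcup_A\Omega AH_x$. Here $\Omega$ is compact, and $A$ runs over finitely many split tori inverted by $\theta_x$. Fix $A$ and a chamber $C$ for the nonzero weights of $A$ on $\fg$. Let $\mathfrak p$ be the sum of the weight spaces whose weights are nonnegative on $C$. Let $A_C$ consist of the $a\in A$ with $|\alpha(a)|\le1$ for all these weights $\alpha$. The finitely many sets $A_C$ cover $A$.

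Choose a lattice $L\subseteq\mathfrak p$ that is graded by weights. For large $n$, the group $J\coloneqq\exp(p^nL)$ satisfies
\[
aJa^{-1}\subseteq J\quad(a\in A_C),\qquad \omega J\omega^{-1}\subseteq K\quad(\omega\in\Omega).
\]
Since $\theta_x$ negates the weights, $\mathfrak p+\theta_x\mathfrak p=\fg$, and therefore $\mathfrak p+\operatorname{Lie}H_x=\fg$. Thus $U\coloneqq J\cdot x$ is compact and open in $X$.

Let $y=\omega a\cdot x$ with $\omega\in\Omega$ and $a\in A_C$. Then $\omega a\cdot U=J'\cdot y$, where $J'\coloneqq\omega aJ(\omega a)^{-1}$ is a subgroup of $K$. Hence
\[
e_K\,\omega a\,1_U=c\,1_{K\cdot y},
\]
where $c$ is the proportion of $K\cdot y$ occupied by $J'\cdot y$. Choose an open normal subgroup $K_1\subseteq K$ preserving $J'\cdot y$. Both $K_1\backslash J'\cdot y$ and $K_1\backslash K\cdot y$ are orbits of finite $p$-groups. So $c$ is a power of $p$, and is a unit in $\bZ_2$. The finitely many functions $1_U$ therefore generate a submodule with the required property.
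\end{proof}

\subsection{The reduction}
\begin{lemma}\label{lem:lift}
Let $O$ be the ring of integers of a finite extension of $\bQ_2$, and let $A$ be a finitely generated torsion-free commutative $O$-algebra. Every $O$-algebra homomorphism $\nu:A\to k$ lifts to an $O$-algebra homomorphism $A\to\Zb$.
\end{lemma}
\begin{proof}
The completion $\widehat A$ of $A$ at $\ker\nu$ is torsion-free, so $\widehat A[1/2]\neq0$. A maximal ideal of $\widehat A[1/2]$ gives a quotient domain $D$ of $\widehat A$ such that $D[1/2]$ is a field. Then $D$ is a complete Noetherian local ring of dimension one with finite residue field, so it is finite over $O$. Embed $D$ in $\Zb$ over $O$. The reduction of this embedding differs from $\nu$ by an automorphism of $k$ over $O$, and such an automorphism lifts to $\Zb$.
\end{proof}

Let $\nu:\fZ\to k$ be a ring homomorphism. A \emph{$\nu$-eigendistribution} is a linear form $\lambda:\cS_k\to k$ such that $\lambda(z\varphi)=\nu(z)\lambda(\varphi)$ for all $z\in\fZ$ and $\varphi\in\cS_k$.

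\begin{proposition}\label{prop:reduction}
There is a nonzero $\nu$-eigendistribution if and only if $\nu=\overline\omega_\tau$ for some integral irreducible quotient $\tau$ of $\cS_{\Qb}$.
\end{proposition}
\begin{proof}
Suppose that $\tau$ is given, and choose $K$ with $\tau^K\neq0$. Then $\omega_\tau$ factors through $A_K$, and so does $\nu$. The module $M\coloneqq\cS_{\bZ_2}^K$ is finite and faithful over $A_K$. Hence $M\otimes_{A_K,\nu}k\neq0$. A nonzero linear form on this quotient of $\cS_k^K$, composed with $e_K$, is a $\nu$-eigendistribution.

Conversely, let $\lambda\neq0$ be a $\nu$-eigendistribution. Choose $K$ as in (Z2) such that $\lambda$ is nonzero on $\cS_k^K$, and define $M$ as before. Then $\nu$ factors through $A_K$. By Lemmas~\ref{lem:finite} and~\ref{lem:lift}, it lifts to $\omega:A_K\to\Zb$. The module $M\otimes_{A_K,\omega}\Qb$ is a nonzero finite-dimensional quotient of the $\cH_{\Qb}(K)$-module $\cS_{\Qb}^K$. By (Z2), any simple quotient of it is $\tau^K$ for an irreducible quotient $\tau$ of $\cS_{\Qb}$. By construction, $\omega_\tau=\omega$.
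\end{proof}

\section{Symmetric Hecke operators to functions on \texorpdfstring{$X$}{X}}
\subsection{The Tate isomorphism}
For a $k$-vector space $W$ with a linear involution $\sigma$, put $\widehat H(W)\coloneqq W^\sigma/(1+\sigma)W$. For symmetric $f\in\cH_k$, define $Rf\in\cS_k$ by
\[
Rf(x)\coloneqq f(x)^{1/2},\qquad x\in X.
\]
The map $R$ is additive, and $R(c^2f)=cRf$ for $c\in k$.

\begin{theorem}\label{thm:tate}
The map $R$ induces a bijection $\widehat H(\cH_k)\to\cS_k$. For all $a\in\cH_k$ and all symmetric $f\in\cH_k$,
\begin{equation}\label{eq:tate}
R(a*f*\sigma a)=a\cdot Rf .
\end{equation}
\end{theorem}
\begin{proof}
The first assertion is an instance of \cite[\S3]{TV}, and we recall the argument. A compact open subset of $X$ has the form $X\cap U$ with $U\subseteq G$ compact and open. Replacing $U$ by $U\cap\sigma U$ shows that $R$ is surjective. Clearly $R$ kills $(1+\sigma)\cH_k$. If $Rf=0$, then $\sigma$ acts freely on the compact open support of $f$. This support is therefore a disjoint union $D\sqcup\sigma D$ with $D$ compact and open, and $f=(1+\sigma)(f1_D)$.

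For $x\in X$, we have
\[
(a*f*\sigma a)(x)=\iint\Phi(g,h)\,dg\,dh,\qquad
\Phi(g,h)\coloneqq a(g)a(h)f(g^{-1}x\theta(h)).
\]
Since $\sigma(g^{-1}x\theta(h))=h^{-1}x\theta(g)$ and $f$ is symmetric, $\Phi(g,h)=\Phi(h,g)$. Choose a $\theta$-stable open pro-$p$ subgroup $K$ under which $a$ and $f$ are bi-invariant. Its volume in $k$ is $1$, so the integral is the sum of $\Phi$ over $(G/K)^2$. The off-diagonal terms cancel in pairs. What remains is
\[
\sum_{g\in G/K}a(g)^2f(g^{-1}\cdot x)
=\Bigl(\sum_{g\in G/K}a(g)\,Rf(g^{-1}\cdot x)\Bigr)^2=(a\cdot Rf)(x)^2 .\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:center}
For $z\in\fZ$ and symmetric $f\in\cH_k$, one has $z\,Rf=R(z\,\sigma(z)f)$. In particular, $z$ and $\sigma(z)$ act identically on $\cS_k$.
\end{corollary}
\begin{proof}
Apply \eqref{eq:tate} to $a=ze_K$, where $K$ is $\theta$-stable and $f$ is bi-$K$-invariant.
\end{proof}

\subsection{Characters to eigendistributions}
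\begin{proposition}\label{prop:trace}
Let $t:\cH_k\to k$ be a linear form with $t\circ\sigma=t$. Suppose that $t(f_0)\neq0$ for some symmetric $f_0$.
\begin{enumerate}
\item There is a nonzero linear form $\lambda$ on $\cS_k$ with $\lambda(Rf)^2=t(f)$ for all symmetric $f$.
\item If $t(zf)=\nu(z)t(f)$ for all $z\in\fZ$ and $f\in\cH_k$, then $\nu=\nu\circ\sigma$ and $\lambda$ is a $\nu$-eigendistribution.
\item If $t$ is the character of an irreducible $k$-representation $V$, then $V$ is a subquotient of $\cS_k$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{(1).} The form $t$ kills $(1+\sigma)\cH_k$. By Theorem~\ref{thm:tate}, $\lambda$ is well defined and additive. It is $k$-linear because $R(c^2f)=cRf$, and it is nonzero on $Rf_0$.

\emph{(2).} We have $t(\sigma(z)f_0)=t(\sigma(zf_0))=t(zf_0)$, so $\nu\circ\sigma=\nu$. Corollary~\ref{cor:center} gives
\[
\lambda(z\,Rf)^2=t(z\,\sigma(z)f)=\nu(z)^2\lambda(Rf)^2 .
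\]

\emph{(3).} Let $I\subseteq\cH_k$ be the annihilator of $V$, and put $\varphi\coloneqq Rf_0$. For $a\in I$, equation \eqref{eq:tate} gives $\lambda(a\varphi)^2=t(a*f_0*\sigma a)=0$. Hence $\varphi\notin I\varphi$. The cyclic representation $\cH_k\varphi/I\varphi$ is thus nonzero, and it has an irreducible quotient $V'$ killed by $I$. Choose $K$ with $V^K\neq0$ and $V'^K\neq0$. The algebra $\cH_k(K)$ acts on $V'^K$ through its quotient $\End_k(V^K)$. Therefore $V'^K\cong V^K$, and $V'\cong V$.
\end{proof}

\section{Nilpotent orbits to symmetric idempotents}\label{sec:idempotents}
\subsection{Construction of the idempotents}
We follow \cite[Chapitre~I]{MW}, making the choices $\theta$-stable. Let $Y\in\fg^*$ be nilpotent with $\theta Y=-Y$, and let $\cO$ be its orbit. The alternating form $\beta(Z,Z')\coloneqq Y([Z,Z'])$ has radical $\fg_Y$ and satisfies $\beta(\theta Z,\theta Z')=-\beta(Z,Z')$. Choose a $\theta$-stable complement $\mathfrak m$ to $\fg_Y$. Its $\theta$-eigenspaces $\mathfrak m^+$ and $\mathfrak m^-$ are isotropic, and $\beta$ puts them in duality.

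Choose a $\theta$-stable lattice $L^0\subseteq\fg_Y$ and a lattice $L^+\subseteq\mathfrak m^+$. Let $L^-\subseteq\mathfrak m^-$ be the dual of $L^+$ for $\psi_F\circ\beta$, and put $L\coloneqq L^0\oplus L^+\oplus L^-$. If $Y=Y_\psi$, we make all choices compatible with the grading of \S\ref{subsec:expansions}. This is possible because $\theta$ preserves the grading and $\beta$ pairs $\fg_i$ only with $\fg_{2-i}$.

For large $n$, set
\[
K_n\coloneqq\exp(p^nL),\qquad\chi_n(\exp Z)\coloneqq\psi_F(p^{-2n}Y(Z)).
\]
The Campbell--Hausdorff formula gives a constant $c$ such that
\[
\log(\exp Z\exp Z')\in Z+Z'+\tfrac12[Z,Z']+p^{3n-c}L,\qquad Z,Z'\in p^nL.
\]
Since $p$ is odd and $\psi_F\circ\beta$ is trivial on $L\times L$, the set $K_n$ is an open pro-$p$ subgroup and $\chi_n$ is a character of it. Moreover $\theta(K_n)=K_n$ and $\chi_n\circ\theta=\chi_n^{-1}$. Hence
\[
e_n\coloneqq\vol(K_n)^{-1}\chi_n^{-1}\,1_{K_n}
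\]
is a symmetric idempotent of $\cH_{\Zb}$. We also write $e_n$ for its image in $\cH_k$.

\begin{lemma}[cf. {\cite[Proposition~I.11]{MW}}]\label{lem:trace-en}
Let $\Pi$ have finite length, and suppose that $\cO$ is maximal for $\Pi$. Then $\tr\Pi(e_n)=c_\cO(\Pi)$ for all large $n$.
\end{lemma}
\begin{proof}
Let $L^\perp\subseteq\fg^*$ be the dual of $L$ for $\psi_F$. Then $\widehat{e_n}$ is the characteristic function of $p^{-2n}(Y+p^nL^\perp)$. Nilpotent orbits are stable under multiplication by squares. For large $n$, this set therefore meets only those nilpotent orbits whose closure contains $Y$. By \eqref{eq:expansion} and the homogeneity of $\mu_\cO$,
\[
\tr\Pi(e_n)=c_\cO(\Pi)\,|p|^{-n\dim\cO}\mu_\cO(Y+p^nL^\perp).
\]
Use the chart $Z\mapsto\exp(Z)Y$ from a neighborhood of $0$ in $\mathfrak m$ to $\cO$. For large $n$, it identifies $\cO\cap(Y+p^nL^\perp)$ with $p^n(L^+\oplus L^-)$, and it identifies $\mu_\cO$ on this set with the self-dual measure. The lattice $L^+\oplus L^-$ is self-dual, so the volume is $|p|^{n\dim\cO}$.
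\end{proof}

\subsection{The Whittaker case}
Let $(N,\psi)$ be adapted, and take $Y=Y_\psi$. Lemma~\ref{lem:trace-en} and (W1) give
\begin{equation}\label{eq:whittaker}
\tr\Pi(e_n)=\dim\Hom_N(\Pi,\psi)\qquad(n\gg0).
\end{equation}

\begin{lemma}\label{lem:whittaker}
\begin{enumerate}
\item If $V$ is a $\psi$-generic $k$-representation, then $e_nV\neq0$ for all large $n$.
\item If $\delta\in\fZ$ is a bounded idempotent, then $\delta e_n\cH_ke_n$ is commutative for all large $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{(1).} Write $L=\bigoplus_iL_i$. Conjugation by $\gamma(p^{-n})$ takes $(K_n,\chi_n)$ to the pair
\[
K_n'=\exp\Bigl(\bigoplus_ip^{n(1-i)}L_i\Bigr),\qquad\chi_n'(\exp Z)=\psi_F(Y_\psi(Z)).
\]
Let $e_n'$ be the corresponding idempotent, and let $B^-$ be the Borel subgroup with Lie algebra $\bigoplus_{i\le0}\fg_i$. Then $K_n'=(K_n'\cap N)(K_n'\cap B^-)$. The character $\chi_n'$ equals $\psi$ on the first factor and is trivial on the second. The second factor shrinks to $1$ as $n$ grows. Choose a Whittaker functional $\ell$ and a vector $v$ with $\ell(v)\neq0$. Once $K_n'\cap B^-$ fixes $v$, we have $\ell(e_n'v)=\ell(v)\neq0$.

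\emph{(2).} There are finitely many pairs $(P,\tau)$, with $\tau$ an irreducible supercuspidal representation of a Levi factor of the parabolic subgroup $P$, with the following property. Every irreducible $\Qb$-representation $\pi$ fixed by $\delta$ is a subquotient of some $\Ind_P^G(\tau\otimes\xi)$ with $\xi$ unramified. The restriction of this induced representation to a compact open subgroup does not depend on $\xi$. By \eqref{eq:whittaker} and (W2), there is an $n_0$ such that $\dim e_n\pi\le1$ for all such $\pi$ and all $n\ge n_0$.

For $n\ge n_0$, a commutator in $\delta e_n\cH_{\Zb}e_n$ thus acts by zero on every irreducible representation. It vanishes by \cite[2.20]{BZ}. The algebra $\delta e_n\cH_ke_n$ is a quotient of this commutative algebra.
\end{proof}

\section{Proofs of the main theorems}
\subsection{The generic spectrum in characteristic two}\label{subsec:proofA}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
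Choose a $\sigma$-invariant bounded idempotent $\delta$ fixing $V$. Choose $n$ such that both parts of Lemma~\ref{lem:whittaker} hold, and put $e\coloneqq\delta e_n$. Then $e$ is symmetric, and $A\coloneqq e\cH_ke$ is commutative and $\sigma$-stable. The space $eV$ is a finite-dimensional simple $A$-module, so it has dimension one.

Suppose that $V\cong V^\sigma$. By \eqref{eq:trace-sigma}, the character of $V$ is $\sigma$-invariant. It takes the value $1$ on $e$. Proposition~\ref{prop:trace}(3) shows that $V$ is a subquotient of $\cS_k$.

Conversely, suppose that $V$ is a subquotient of $\cS_k$. By Theorem~\ref{thm:tate}, every element of $e\cS_k$ is $Rf$ for a symmetric $f\in A$. For $a\in A$, commutativity gives
\[
a\cdot Rf=R(a*f*\sigma a)=R(\sigma a*f*a)=\sigma a\cdot Rf .
\]
Thus $a$ and $\sigma a$ act identically on $e\cS_k$, and hence on $eV$. The operator $V^\sigma(a)$ is the transpose of $V(\sigma a)$. It follows that $eV^\sigma$ and $eV$ are isomorphic one-dimensional $A$-modules. An irreducible representation $W$ with $eW\neq0$ is determined by the $A$-module $eW$, so $V\cong V^\sigma$.
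\end{proof}

\subsection{Congruences in characteristic zero}\label{subsec:proofB}
\begin{proof}[Proof of Theorem~\ref{thm:B}]
\emph{(1).} By \eqref{eq:m}, $\pi^\sigma$ is a quotient of $\cS_{\Qb}$. Proposition~\ref{prop:reduction} gives a nonzero eigendistribution for $\nu\coloneqq\overline\omega_{\pi^\sigma}$. Corollary~\ref{cor:center} then gives $\nu=\nu\circ\sigma=\overline\omega_\pi$.

\emph{(2).} We first find a representation $\Pi$ of finite length with the following properties:
\begin{itemize}
\item $\fZ$ acts on $\Pi$ by $\omega_\pi$;
\item $\Pi$ and $\Pi^\sigma$ have the same character;
\item $\tr\Pi(e)$ is odd for some symmetric idempotent $e\in\cH_{\Zb}$.
\end{itemize}
In case (b), take $\Pi=\pi$ and apply Lemma~\ref{lem:trace-en}. In case (a), let $\Pi$ be parabolically induced from the cuspidal support of $\pi$. The Bernstein center acts on $\Pi$ by scalars \cite{Ber}. The representation $\Pi^\sigma$ is induced from the cuspidal support of $\pi^\sigma$, so it has the same composition factors as $\Pi$. Since $\pi$ is a generic subquotient of $\Pi$, (W2) gives $\dim\Hom_N(\Pi,\psi)=1$. The third property follows from \eqref{eq:whittaker}.

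By (Z1), every $f\in\cH_{\bZ_2}(K)$ is integral over $\fZ_K$. Since $\pi$ is integral, the eigenvalues of $\Pi(f)$ lie in $\Zb$. The character of $\Pi$ therefore reduces to a linear form $t:\cH_k\to k$. This form satisfies the hypotheses of Proposition~\ref{prop:trace}(2), with $f_0=e$ and $\nu=\overline\omega_\pi$. We obtain a nonzero $\nu$-eigendistribution, and $\nu=\nu\circ\sigma$.

Proposition~\ref{prop:reduction} gives an integral irreducible quotient $\tau$ of $\cS_{\Qb}$ with $\overline\omega_\tau=\nu$. By \eqref{eq:m}, $\tau^\sigma$ is distinguished. It is congruent to $\pi$ because $\overline\omega_{\tau^\sigma}=\nu\circ\sigma=\nu$.
\end{proof}

\subsection{Counting in supercuspidal classes}\label{subsec:proofC}
Let $G$ and $\cB$ be as in Theorem~\ref{thm:C}. Since the center is compact, supercuspidal representations are projective and injective. Let $e_\cB$ be the projection of $\cH_{\Qb}$ onto its summand $\bigoplus_{\pi\in\cB}\pi\otimes\pi^\vee$.

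\begin{lemma}\label{lem:block}
The class $\cB$ is finite, and $e_\cB$ preserves $\cH_{\Zb}$.
\end{lemma}
\begin{proof}
Let $\nu$ be the common value of $\overline\omega_\pi$ for $\pi\in\cB$. A bounded idempotent fixing one member of $\cB$ fixes them all. Hence, for every sufficiently small $K$, all members have nonzero $K$-fixed vectors. Fix such a $K$.

Choose $O$ as in Lemma~\ref{lem:lift} whose residue field contains $\nu(\fZ_K)$. Put $A\coloneqq\fZ_K\otimes O\subseteq\cH_O(K)$, and let $\mathfrak n\subseteq A$ be the kernel of the $O$-linear extension of $\nu$. Let $\mathfrak q\subseteq\mathfrak n$ be a minimal prime of $A$. Then $A/\mathfrak q$ is torsion-free, so $\nu$ lifts to an $O$-algebra homomorphism $\omega:A/\mathfrak q\to\Zb$.

By (Z1), the center $A'$ of $\cH_{\Qb}(K)$ is a finite extension of $A\otimes_O\Qb$. The points of $\Spec A'$ over $\omega$ come from members of $\cB$. These points are isolated, because the members of $\cB$ are supercuspidal. A finite surjective morphism is closed, so $\omega$ is isolated as well. Therefore $\ker\omega=\mathfrak q$, and $A/\mathfrak q$ is a local ring finite over $O$.

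It follows that the irreducible components of $\Spec A$ through $\mathfrak n$ have no other closed point. Their union is open and closed, and it is finite over $O$. The corresponding idempotent of $A$ acts nontrivially on a simple module $\pi^K$ exactly when $\pi\in\cB$. Thus $\cB$ is finite, and this idempotent is $e_\cB e_K$. Since $K$ can be arbitrarily small, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:count}
For every idempotent $e\in\cH_{\Zb}$,
\[
\sum_{\pi\in\cB}m(\pi)\dim e\pi=\sum_{\pi\in\cB}\varepsilon(\pi)\dim e\pi .
\]
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:block}, we may replace $e$ by $e_\cB e$. Choose $O$ as in Lemma~\ref{lem:lift} and a $\theta$-stable $K$ such that $e\in\cH_O(K)$. Put
\[
M\coloneqq e*\cH_O*\sigma e .
\]
This module has finite rank and is $\sigma$-stable. We compute the trace of $\sigma$ on it in two ways.

The involution $\sigma$ takes $\pi\otimes\pi^\vee$ to the summand indexed by $\pi^\sigma$, so only twisted self-dual $\pi$ contribute. For such $\pi$, use the form $b$ of \S\ref{subsec:conventions} to identify $\pi\otimes\pi^\vee$ with $\pi\otimes\pi$. Then $\sigma$ is the adjoint map $v\otimes v'\mapsto\varepsilon(\pi)v'\otimes v$, and the corresponding summand of $M\otimes\Qb$ is $e\pi\otimes e\pi$. Hence
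\[
\tr(\sigma\mid M)=\sum_{\pi\in\cB}\varepsilon(\pi)\dim e\pi .
\]

On the other hand, $M$ is the image of the $\sigma$-equivariant projector $f\mapsto e*f*\sigma e$. It lies in the span of a finite $\sigma$-stable set of double cosets of $K$. So it is a direct summand of a permutation $O[\sigma]$-module of finite rank. By the Krull--Schmidt theorem, $M\cong O^r\oplus O[\sigma]^s$ for some $r,s$. Therefore
\[
\tr(\sigma\mid M)=r=\dim\widehat H(M\otimes k)=\dim e\cS_k,
\]
where the last equality is Theorem~\ref{thm:tate}. The module $e\cS_O$ is a direct summand of the free module $\cS_O^K$. Using \eqref{eq:m}, we get
\[
\dim e\cS_k=\dim e\cS_{\Qb}=\sum_{\pi\in\cB}m(\pi^\sigma)\dim e\pi .
\]
Finally, for supercuspidal $\pi$ we have $m(\pi^\sigma)=\dim\Hom_G(\pi,\cS_{\Qb})\le m(\pi)$, since $\cS_{\Qb}\subseteq C^\infty(X)$. Exchanging $\pi$ and $\pi^\sigma$ gives $m(\pi^\sigma)=m(\pi)$.
\end{proof}

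\begin{proof}[Proof of Theorem~\ref{thm:C}]
The idempotent of an irreducible representation of a pro-$p$ group $K$ lies in $\cH_{\Zb}$. Proposition~\ref{prop:count} for these idempotents gives the first identity.

For the second, choose $n$ such that \eqref{eq:whittaker} holds for every $\pi\in\cB$. Then $\dim e_n\pi$ is $1$ for $\pi\in\cB_\psi$ and $0$ for the other members. Suppose that $\pi\in\cB_\psi$ and $\pi\cong\pi^\sigma$. Since $e_n$ is symmetric, the form $b$ is nondegenerate on the line $e_n\pi$. Thus $\varepsilon(\pi)=1$. Proposition~\ref{prop:count} for $e=e_n$ finishes the proof.
\end{proof}

\section{Failure of equality in trivial center}\label{sec:F4}
Let $q$ be the order of the residue field of $F$, and assume $q\equiv2\pmod3$. In particular $p\ge5$. Write $\SU_3$ for the special unitary group of the standard Hermitian form. Entrywise conjugation is an involution $\theta$ of $\SU_3$ with fixed group $\SO_3$.

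\begin{lemma}\label{lem:SU3}
The group $\SU_3(\bF_q)$ has distinct irreducible cuspidal characters $\rho_1,\rho_2$ such that $\rho_1^\sigma=\rho_2$ and $\rho_1$ has a nonzero $\SO_3(\bF_q)$-fixed vector.
\end{lemma}
\begin{proof}
Let $\eta$ be a character of order $3$ of $\mu_{q+1}$. The character $1\otimes\eta\otimes\eta^2$ of the diagonal torus $\mu_{q+1}^3$ of $\operatorname U_3(\bF_q)$ is in general position. The negative of its Deligne--Lusztig character is an irreducible cuspidal character $\chi$ \cite{DL}. We have $\chi^\sigma=\chi$, since $\theta$ inverts the torus.

A twist by $\xi\circ\det$ fixes $\chi$ exactly when $\xi$ is a power of $\eta$. By Clifford theory, $\chi$ restricts to a sum of three distinct cuspidal characters of $\SU_3(\bF_q)$. Conjugation by $\operatorname U_3(\bF_q)$ permutes them cyclically, through the determinant modulo cubes. Since $\theta$ inverts the determinant, twisted duality acts on the three characters as a transposition. Label them so that $\rho_0^\sigma=\rho_0$ and $\rho_1^\sigma=\rho_2$. Let $m_i$ be the dimension of the $\SO_3(\bF_q)$-invariants of $\rho_i$. Then $m_1=m_2$.

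The group $\SO_3(\bF_q)\cong\operatorname{PGL}_2(\bF_q)$ has order $q(q^2-1)$. The character formula \cite[Theorem~4.2]{DL} gives the following values of $\chi$ on it.
\[
\begin{array}{l|l}
\text{elements}&\text{value of }\chi\\ \hline
\text{the identity}&(q-1)(q^2-q+1)\\
\text{the }q^2-1\text{ nontrivial unipotent elements}&-1\\
\text{the }q^2\text{ involutions}&3(q-1)\\
\text{eigenvalues }z,1,z^{-1}\text{ with }z\in\bF_q^\times\setminus\{\pm1\}&0\\
\text{eigenvalues }z,1,z^{-1}\text{ with }z\in\mu_{q+1}\setminus\{\pm1\}&-3(\eta(z)+\eta(z)^{-1})
\end{array}
\]
In the last row, each of the $q(q-1)/2$ nonsplit tori contributes $12$ to the sum of the values. The total is
\[
(q-1)(q^2-q+1)-(q^2-1)+3q^2(q-1)+6q(q-1)=4q(q^2-1).
\]
Thus $m_0+2m_1=4$.

Centralizers of semisimple elements in $\SL_3$ are connected. So conjugation by $\operatorname U_3(\bF_q)$ preserves each semisimple class, and the $\rho_i$ agree on semisimple elements. The nontrivial unipotent elements of $\SO_3(\bF_q)$ form one conjugacy class, and are regular in $\SU_3$. If $u$ is one of them, then $m_0-m_1=(\rho_0(u)-\rho_1(u))/q$. The centralizer of $u$ in $\SU_3(\bF_q)$ has order $3q^2$, so $|\rho_0(u)|^2+|\rho_1(u)|^2\le3q^2$. Hence $|m_0-m_1|\le\sqrt6$. This excludes $(m_0,m_1)=(4,0)$, and so $m_1>0$.
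\end{proof}

We now place $\SU_3$ in a twisted Levi subgroup of $F_4$. Let $\fo$ be the ring of integers of $F$. Let $E\coloneqq F(\zeta)$ be the unramified quadratic extension, where $\zeta$ is a primitive cube root of unity.

The split group of type $F_4$ over $\fo$ contains a subgroup $(\SL_3\times\SL_3)/\mu_3$ of maximal rank, whose first factor has long roots. We may arrange that the Chevalley involution $\theta$ acts on both factors by inverse transpose. Twist by the cocycle that sends the generator of $\operatorname{Gal}(E/F)$ to $\theta$. The resulting reductive $\fo$-group $\mathbf G$ is again split, by Lang's theorem, and $\theta$ is an inner involution of it. The group $\mathbf G$ contains $(\SU_3\times\SU_3)/Z$, where $Z\cong\bZ/3$ is identified with the center of each factor. On rational points of both factors, $\theta$ is entrywise conjugation.

Let $F_1\coloneqq F(\varpi)$, where $\varpi^3$ is a uniformizer of $F$, and put $E_1\coloneqq EF_1$. On $\fo[\varpi]$, consider the bilinear form sending $(u,v)$ to minus the coefficient of $\varpi^2$ in $uv$. It is unimodular of determinant $1$, so it is isometric to the standard form. This embeds $\fo[\varpi]$ in $M_3(\fo)$ as a ring of symmetric matrices. We obtain an anisotropic maximal torus $\mathbf T$ of the first factor, split by $E_1$, with rational points
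\[
T=\{u\in E_1^\times\mid N_{E_1/F_1}(u)=N_{E_1/E}(u)=1\}.
\]
The involution $\theta$ inverts $\mathbf T$. From now on $\SU_3$ denotes the second factor. The centralizer of $\mathbf T$ in $\mathbf G$ is the tame twisted Levi subgroup $\mathbf G^0\coloneqq\mathbf T\cdot\SU_3$, whose center is $\mathbf T$. Its building is that of $\SU_3(F)$, and it embeds in the building of $G=\mathbf G(F)$. Let $x$ be its vertex fixed by $\SU_3(\fo)$. Then $\theta$ fixes $x$.

\begin{lemma}\label{lem:levi}
\begin{enumerate}
\item One has $\mathbf G^0(F)=T\cdot\SU_3(F)=T_{0+}\times\SU_3(F)$.
\item The Moy--Prasad groups satisfy $G_{x,0+}=G_{x,1/3}$.
\item There is a $G$-generic character $\phi$ of $\mathbf G^0(F)$ of depth $1/3$ and order $p$, trivial on $\SU_3(F)$, with $\phi\circ\theta=\phi^{-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\emph{(1).} For the first equality, it suffices to show that $H^1(F,Z)\to H^1(F,\mathbf T)$ is injective. Since $3\nmid p(q-1)$, a nontrivial element of $H^1(F,Z)=\Hom(F^\times,\bZ/3)$ is unramified. Its restriction to $H^1(E,\mu_3)=E^\times/E^{\times3}$ is the class of a unit whose residue is not a cube. Such a unit is not a norm from the totally ramified cubic extension $E_1$. So it is nontrivial in $H^1(E,\mathbf T)=E^\times/N_{E_1/E}(E_1^\times)$. For the second equality, note that the residue of an element of $T$ is a cube root of unity. Hence $T=Z\times T_{0+}$.

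\emph{(2).} Over $E_1$, the point $x$ is the image of a pair $(y,x_0)$ of points in the building of $\SL_3(E_1)$. Here $x_0$ is the class of the standard lattice $\fo[\varpi]\otimes\fo_{E_1}$. The point $y$ is the Galois-fixed point in the apartment of $\mathbf T$, namely the class of the maximal order of $F_1\otimes E_1\cong E_1^3$. The inclusion of the first lattice in the second is given by the Vandermonde matrix of $\varpi,\zeta\varpi,\zeta^2\varpi$, so it has colength $3$. Thus $y$ is an $\SL_3(E_1)$-translate of $x_0$. The image of $(x_0,x_0)$ is the hyperspecial point defined by the $\fo$-model $\mathbf G$. Therefore $x$ is hyperspecial over $E_1$, and the jumps of its filtration lie in $\frac13\bZ$. The claim follows by tame descent.

\emph{(3).} Choose a nontrivial character of $T_{0+}/T_{1/3+}\cong\bF_q$, and extend it to $\mathbf G^0(F)$ using (1). Only genericity needs proof. The character is represented by the linear form that vanishes on $\operatorname{Lie}\SU_3$ and sends $u\in\operatorname{Lie}T$ to $\operatorname{Tr}_{E_1/E}(c\varpi^{-1}u)$, for a suitable unit $c\in E$. In an eigenbasis, this form is
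\[
(u_0,u_1,u_2)\longmapsto c\varpi^{-1}\sum_i\zeta^{-i}u_i .
\]
Let $\alpha$ be a root of $\mathbf G$ that is not a root of $\mathbf G^0$. The first factor has long roots. So the projection of $\alpha$ to its plane is a root, a weight of the standard representation, or the negative of such a weight. If long roots have squared length $2$, then $\alpha^\vee$ is $\alpha$ or $2\alpha$. Up to a factor $\pm1$ or $\pm2$, the value of the form on $\alpha^\vee$ is therefore $c\varpi^{-1}\zeta^i$ or $c\varpi^{-1}(\zeta^i-\zeta^j)$ with $\zeta^i\neq\zeta^j$. It has valuation $-1/3$. This is condition GE1 of \cite[\S8]{Yu}. Condition GE2 follows from \cite[Lemma~8.1]{Yu}, since $p\ge5$ is not a torsion prime for $F_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Put $K\coloneqq T\cdot\SU_3(\fo)\cdot G_{x,0+}$. This group is $\theta$-stable, and $K/G_{x,0+}\cong\SU_3(\bF_q)$. Inflate the representations $\rho_1,\rho_2$ of Lemma~\ref{lem:SU3} to $K$.

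Apply Yu's construction to the datum $(\mathbf G^0\subset\mathbf G,x,\rho_i,\phi)$. By Lemma~\ref{lem:levi}(2), $G_{x,1/6}=G_{x,1/6+}=G_{x,0+}$, so no Heisenberg representation is needed. The construction gives
\[
\pi_i\coloneqq\ind_K^G(\rho_i\otimes\widehat\phi),
\]
where $\widehat\phi$ is the canonical character of $K$ attached to $\phi$ in \cite[\S4]{Yu}. These representations are irreducible and supercuspidal \cite[Theorem~3.1]{Fin}. The character $\widehat\phi$ has $p$-power order and satisfies $\widehat\phi\circ\theta=\widehat\phi^{-1}$. Consequently $\pi_1^\sigma\cong\pi_2$.

The character $\widehat\phi$ has odd order and equals its inverse on $K^\theta$, so it is trivial on $K^\theta$. The image of $K^\theta$ in $\SU_3(\bF_q)$ lies in $\SO_3(\bF_q)$. By Lemma~\ref{lem:SU3}, $\rho_1\otimes\widehat\phi$ has a nonzero $K^\theta$-invariant linear form $\ell$. Then $f\mapsto\sum_{h\in K^\theta\backslash G^\theta}\ell(f(h))$ is a nonzero $G^\theta$-invariant linear form on $\pi_1$.

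Suppose that $\pi_1\cong\pi_2$. Then some $g\in G$ intertwines $\rho_1\otimes\widehat\phi$ with $\rho_2\otimes\widehat\phi$. In particular, $g$ intertwines the restriction of $\widehat\phi$ to $G_{x,0+}$. By \cite[Theorem~9.4]{Yu}, it lies in $K\mathbf G^0(F)K$. By Lemma~\ref{lem:levi}(1), we may take $g\in\SU_3(F)$. It then intertwines the inflations of $\rho_1$ and $\rho_2$ to $\SU_3(\fo)$. Cuspidality forces $g\in\SU_3(\fo)$, as in \cite[\S6]{MP}. This gives $\rho_1=\rho_2$, a contradiction. Hence $\pi\coloneqq\pi_1$ has the required properties.
\end{proof}

\begin{remark}\label{rem:classical}
The group $\mathbf G^0$ has connected center and derived group of type $A_2$. By Lemmas~\ref{lem:SU3} and~\ref{lem:levi}(1), compact induction of $\rho_1$ to $\mathbf G^0(F)$ gives a distinguished depth-zero representation that is not twisted self-dual. So the equality proved in \cite{Dag} for finite groups of classical type with connected center has no literal $p$-adic analogue.
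\end{remark}

\end{document}
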